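# Two-transitive actions of symplectic and orthogonal arithmetic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We compare the relative positions produced by two kinds of automorphisms of a polar space. Together with an arithmeticity criterion and a $p$-adic limit argument, this shows that $\mathrm{Sp}_{2n}\mathbb Z$ for $n\ge2$, and $\mathrm O_{p,q}\mathbb Z$ for $p,q\ge 3$, have no 2-transitive action on an infinite set.*

Tits [Ti] determined the 2-transitive actions of Lie groups. For compact spaces, Kramer's proof [Kr] has two steps. Any pair of points can be moved towards the diagonal, and by a theorem of Furstenberg this makes the stabilizer parabolic. Any two pairs have the same Weyl distance, and this leaves only projective spaces and groups of rank one.

For abstract actions of linear groups the picture is different, because stabilizers can be Zariski dense. Building on Margulis–Soifer [MS], Gelander and Glasner [GG] showed that every finitely generated Zariski dense subgroup of an adjoint simple group has faithful primitive actions. In rank one, such actions can often be made $k$-transitive for all $k$; see Hull–Osin [HO] and the survey [GGS]. Hull and Osin call the supremum of all $k$ for which a group has a faithful $k$-transitive action its *transitivity degree*, and they raise the problem of computing it. In higher rank the first question is whether primitivity can always be improved to 2-transitivity, in particular for the classical arithmetic groups.

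The earlier results closest to ours are the following. Gelander and Meiri [GM] constructed one primitive action of $\mathrm{SL}_n\mathbb Z$ which is not 2-transitive. Symplectic and orthogonal groups satisfy mixed identities (Tomanov [To]). This rules out high transitivity [HO], and it bounds the degree in terms of the length of the identity (Le Boudec–Matte Bon [LM]). Sharp bounds are known for many groups acting on trees, on the circle and on hyperbolic spaces [LM], [Ry]. To our knowledge, the degree was not known for any of the groups below, and no lattice in a simple Lie group with trivial center was known to have degree 1.

**Theorem A** *Let $\Gamma=\mathrm{Sp}_{2n}\mathbb Z[1/m]$ with $n\geq2$, or $\Gamma=\mathrm O_{p,q}\mathbb Z[1/m]$ with $p,q\ge3$, where $m\ge1$. Every set on which $\Gamma$ acts 2-transitively is finite. Hence $\Gamma/\{\pm1\}$ is a primitive group of transitivity degree 1. For $n\ge3$, the group $\mathrm{Sp}_{2n}\mathbb Q$ has no 2-transitive action at all.*

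Finite examples exist, such as the action of $\mathrm{Sp}_{2n}\mathbb Z$ on the quadratic forms over $\mathbb F_2$ of given Arf invariant which polarize to the symplectic form.

Theorem A comes from a more general statement. An *elation* is a long root elation, that is, a symplectic transvection or a Siegel transformation. A *mirror* is a noncentral involution of a symplectic group, or a reflection in an orthogonal group.

**Theorem B** *Let $V$ be a rational vector space with a nondegenerate form, which is either alternating with $\dim V\ge4$, or symmetric of Witt index at least $3$. Let $\Gamma$ be a Zariski dense group of isometries which contains an elation and a mirror. Assume that $\Gamma$ is finitely generated, or that the form is alternating and $\dim V\ge6$. Then $\Gamma$ has no 2-transitive action with kernel contained in $\{\pm1\}$.*

Over other fields we obtain a weaker bound. It applies, for example, to $\mathrm{Sp}_{2n}\mathbb R$ and $\mathrm{Sp}_{2n}\mathbb C$ as abstract groups.

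**Theorem C** *Let $K$ be a field of characteristic different from $2$. A Zariski dense subgroup of a symplectic group in dimension at least $4$, or of an orthogonal group in dimension at least $5$, which contains an elation and a mirror has no 3-transitive action with kernel contained in $\{\pm1\}$.*

We do not decide whether 2-transitive actions exist over $\mathbb R$ or $\mathbb C$. Theorem B also leaves open $\mathrm{Sp}_4\mathbb Q$ and symmetric forms of Witt index 2.

**Outline of the proof.**

There is no type of isotropic subspace on which both elations and mirrors produce opposite pairs; see [PV] for the general theory of such automorphisms. In a 2-transitive action, however, every pair of points is joined both by an elation and by a mirror. In Section 2 we run Kramer's two steps against this fact and conclude that a point stabilizer is Zariski dense. The same fact puts unipotent elements into the stabilizer.

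Section 3 contains a criterion for a dense group to contain an arithmetic group. It is of a type introduced by Venkataramana [Ve], and its symplectic case is due to Singh–Venkataramana [SV] and Bajpai–Dona–Nitsche [BDN]. The idea of applying such a criterion to maximal subgroups is from [GM]. With it we show in Section 4 that no elation can have a fixed point, and in Section 5 that some elation must have one. Section 6 completes the proofs.

## 1 Preliminaries

Let $V$ be as in Theorem C, with form $\langle\, ,\rangle$. In Sections 2–5 the space $V$ is as in Theorem B. We write $\widehat G$ for the isometry group, $G$ for its identity component and $\mathfrak g$ for the Lie algebra, and we put $g\cdot X=gXg^{-1}$. A subgroup is *dense* if its Zariski closure contains $G$. Over $\mathbb Q$ we fix a lattice $V_{\mathbb Z}$ with stabilizer $G(\mathbb Z)$, and an *arithmetic group* is a subgroup of finite index in $G(\mathbb Z)$.

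In the symplectic case $\mathfrak g=S^2V$, and in the orthogonal case $\mathfrak g=\bigwedge^2V$. The actions are
$$(xy)v=\langle x,v\rangle y+\langle y,v\rangle x,\qquad (x\wedge y)v=\langle x,v\rangle y-\langle y,v\rangle x .$$
Brackets are computed by the rule $[X,zw]=(Xz)w+z(Xw)$, and likewise for $\wedge$. For a nonzero isotropic vector $d$ put
$$\mathfrak n_d=\{dw\mid w\in d^\perp\}\quad\text{or}\quad \mathfrak n_d=\{d\wedge w\mid w\in d^\perp\},$$
respectively. This is the nilradical of the stabilizer of the line $Kd$. It is abelian in the orthogonal case.

The elations are the maps $\exp e=1+e$, where $e\neq0$ is a *root element*. In the symplectic case this means $e=\lambda c^2$, and we call $c$ a *center* of the elation. In the orthogonal case it means $e=\ell\wedge m$, where $\ell,m$ span a totally isotropic plane.

**1.1 Lemma** *If $t$ is an elation and $s$ is a mirror, then $t$ commutes with $sts$.*

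*Proof.* In the symplectic case $\langle c,sc\rangle=\langle sc,c\rangle$, so $\langle c,sc\rangle=0$. In the orthogonal case let $s$ be the reflection in $v$. We may write $e=\ell\wedge m$ with $\ell\perp v$. Then $e$ and $s\cdot e=\ell\wedge sm$ both lie in $\mathfrak n_\ell$. □

*From now on, $\Gamma\le\widehat G(K)$ is a dense group containing an elation and a mirror. It acts 2-transitively on a set $\Omega$, with kernel contained in $\{\pm1\}$. We fix $a\in\Omega$ and put $H=\Gamma_a$.*

A mirror moves some point, and so interchanges two points. By 2-transitivity, any two distinct points $a,b$ are interchanged by a mirror in $\Gamma$. Let $S_{a,b}$ be the group generated by all products of two such mirrors. It is normalized by $\Gamma_{a,b}$.

For an elation $t\in\Gamma$, let $\Delta(t)$ be the group of all $g\in\Gamma$ which act on the orbit $\langle t\rangle a$ like some power of $t$.

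**1.2 Lemma** *Let $t\in\Gamma$ be an elation with $b=ta\ne a$, and let $s\in\Gamma$ be a mirror interchanging $a$ and $b$.*

*(a) The element $(sts)t$ lies in $H$, and $s(t^ka)=t^{1-k}a$ for all $k$.*

*(b) The groups $S_{a,b}$, $\mathrm{Cen}_H(t)$ and $[\Delta(t),\Delta(t)]$ fix $\langle t\rangle a$ pointwise. In particular they lie in $\Delta(t)\cap\Gamma_{a,b}$.*

*(c) The mirror $s$ normalizes $\Delta(t)$.*

*Proof.* Put $t'=sts$. Then $t'ta=sta=a$. Since $t't$ commutes with $t$, it fixes $\langle t\rangle a$ pointwise, so $t'$ acts on this orbit as $t^{-1}$. Hence $st^ka=t'^kb=t^{1-k}a$. The right-hand side does not depend on $s$, and (b) and (c) follow. □

Now let $K=\mathbb Q$. A nilpotent element $X\in\mathfrak g$ is *realized* in a group $\Lambda$ if $\exp(kX)\in\Lambda$ for some integer $k\ge1$.

**1.3 Lemma** *Suppose that $X_1,\dots,X_r$ are realized in $\Lambda$ and generate a rational Lie algebra $\mathfrak r$ of nilpotent endomorphisms. Then every element of $\mathfrak r$ is realized in $\Lambda$, and every element of $[\mathfrak r,\mathfrak r]$ is realized in $[\Lambda,\Lambda]$.*

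*Proof.* Suitable elements $\exp(kX_i)\in\Lambda$ generate a nilpotent group with Malcev completion $\exp\mathfrak r$. Its commutator group has Malcev completion $\exp[\mathfrak r,\mathfrak r]$; see [Ra] Ch. II. □

The hypothesis on $\mathfrak r$ holds if the $X_i$ commute. It also holds if they lie in $\mathbb QX+\mathfrak n_d$, where $X$ is nilpotent and $Xd=0$. We use these two cases freely.

## 2 The stabilizer of a point

**2.1 Proposition** *The group $H$ is dense.*

*Proof.* Let $\overline H$ be the Zariski closure of $H$ over $\mathbb C$, and assume that it does not contain $G$. Then $\Gamma\setminus H$ is a single double coset of $H$, and it is Zariski dense in $\widehat G$. So the identity lies in the closure of this double coset. This is our substitute for proximality.

(1) *The group $\overline H$ is not reductive.*

Assume that it is, and let $\mathfrak h$ be its Lie algebra. Let $\pi$ be the projection onto $\mathfrak h$ which is orthogonal for the Killing form. The regular function
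$$f(g)=\mathrm{tr}\,\bigl(\pi\,\mathrm{Ad}(g)\,\pi\,\mathrm{Ad}(g)^{-1}\bigr)$$
is constant on double cosets of $H$. It is therefore constant on $\widehat G$, with value $f(1)=\dim\mathfrak h$.

Choose a compact real form $C$ of $G$ whose Lie algebra contains a real form of $\mathfrak h$. For $g\in C$, the number $f(g)$ is the trace of a product of two orthogonal projections of rank $\dim\mathfrak h$ in a Euclidean space. So these projections coincide. Thus $\mathfrak h$ is an ideal, and $\mathfrak h=0$. Then $H$ is finite, and so is $\Gamma=H\cup HgH$, a contradiction.

(2) *The group $H$ is the stabilizer in $\Gamma$ of a totally isotropic subspace $I\neq 0$ of $V\otimes\mathbb C$.*

Let $F$ be the fixed space of the unipotent radical of $\overline H$. The radical is nontrivial, so $F^\perp\ne0$, and it fixes a nonzero vector of $F^\perp$. Put $I=F\cap F^\perp$. This space is invariant under the maximal subgroup $H$, but not under $\Gamma$.

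(3) *The relative position of two points.*

By (2) we may identify $\Omega$ with the orbit of $I$. The rank of the pairing between two distinct members of $\Omega$ is constant, by 2-transitivity. By density it equals $\dim I$.

An elation in the symplectic case, or a mirror in the orthogonal case, is an element $g$ with $\mathrm{rk}(g-1)=1$. It moves some $I'\in\Omega$, and the pairing between $I'$ and $gI'$ has rank at most 1. Hence $\dim I=1$.

A mirror in the symplectic case, or an elation in the orthogonal case, satisfies $\langle x,gx\rangle=0$ for all isotropic $x$. It also moves some member of $\Omega$, so the constant rank is 0. This is a contradiction. □

## 3 Digression: commuting elations

In this section $\Lambda$ is any subgroup of $\widehat G(\mathbb Q)$. We use the following theorem of Benoist–Miquel [BM], which extends work of Oh [Oh].

**3.1 Theorem** *Let $G$ be a simple real algebraic group of real rank at least $2$. A discrete Zariski dense subgroup which contains a lattice in the unipotent radical of a proper parabolic subgroup is a lattice in $G$.* □

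**3.2 Lemma** *In the symplectic case, suppose that $c^2$, $c'^2$ and $y^2$ are realized in $\Lambda$. Assume that $c,c'$ are independent and orthogonal, and that $y$ is orthogonal to neither of them. Then there is a vector $d\neq0$, with $d\perp y$ and $y\notin\mathbb Qd$, such that $dy$ is realized in $\Lambda$ and $d^2$ is realized in $[\Lambda,\Lambda]$.*

*Proof.* Rescale so that $\langle y,c\rangle=\langle y,c'\rangle=1$, and put $d=c-c'$. Then $d$ is orthogonal to $c$, $c'$ and $y$. The element $X=c^2-c'^2=d(c+c')$ is realized and lies in $\mathfrak n_d$, and $y^2$ annihilates $d$. We have $[y^2,X]=4dy$ and $[dy,X]=2d^2$. Now apply Lemma 1.3. □

**3.3 Lemma** *In the orthogonal case, let $\ell,m,n$ be nonzero isotropic vectors with $\langle\ell,n\rangle\neq0$ and $m\perp\ell,n$. Let $w\perp\ell,m,n$. If $m\wedge n$ and $\ell\wedge w$ are realized in $\Lambda$, then so is $m\wedge w$. If in addition $w$ is not isotropic, then $m\wedge \ell$ is realized in $[\Lambda,\Lambda]$.*

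*Proof.* The element $X=\ell\wedge w$ annihilates $m$, and $m\wedge n\in\mathfrak n_m$. We have $[X,m\wedge n]=\langle\ell,n\rangle\, m\wedge w$ and $[X,m\wedge w]=-\langle w,w\rangle\, m\wedge\ell$. □

In the orthogonal case, we attach to a nonzero isotropic vector $\ell$ the subspace
$$B_\ell(\Lambda)=\{w\in\ell^\perp/\mathbb Q\ell\mid \ell\wedge w\text{ is realized in }\Lambda\}.$$

**3.4 Proposition** *Let $\Lambda$ be dense and contain an elation. In the symplectic case, assume that $\Lambda$ contains two elations with independent orthogonal centers. In the orthogonal case, assume that some $B_\ell(\Lambda)$ has dimension at least $2$ and is not totally isotropic. Then $\Lambda$ contains an arithmetic group.*

*Proof.* The discrete group $\Lambda\cap G(\mathbb Z)$ contains a nontrivial power of every elation in $\Lambda$, so it is dense. By Theorem 3.1 it suffices to find $d$ such that all of $\mathfrak n_d$ is realized.

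*The symplectic case.* If $x^2$ is realized, let $B_x$ be the space of all $w\in x^\perp$ for which $xw$ is realized. It contains $x$. By density and Lemma 3.2, there is such a vector $d$ with $B_d\ne\mathbb Qd$.

Suppose that $x^2$ and $f^2$ are realized, that $\langle x,f\rangle\ne0$, and that $0\ne w\in B_x\cap f^\perp$. Then $xw\in\mathfrak n_w$, the element $f^2$ annihilates $w$, and $[f^2,xw]=2\langle f,x\rangle fw$. Hence
$$B_x\cap f^\perp\subseteq B_f .$$

Fix $f\in\Lambda d$ with $\langle d,f\rangle\neq0$, and fix $0\ne w\in B_d\cap f^\perp$. Then $w\in B_f$. Let $f'\in\Lambda d$ be orthogonal to none of $d,f,w$. Choose $\alpha\ne0$ with $w+\alpha f\perp f'$, so that $w+\alpha f\in B_{f'}$. Choose $\beta$ with $w+\alpha f+\beta f'\perp d$, so that this vector lies in $B_d$. Here $\beta\neq0$, because $f\not\perp d$. Thus $f'\in B_d+\mathbb Qf$. These vectors $f'$ span $V$, and therefore $B_d=d^\perp$.

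*The orthogonal case.* Put $W=\ell^\perp/\mathbb Q\ell$ and $B=B_\ell(\Lambda)$, and assume that $B\ne W$. We find another subspace of the same kind which has larger dimension and is not totally isotropic. Induction then finishes the proof.

The planes of the elations in $\Lambda$ are Zariski dense among the totally isotropic planes. A generic one has a basis $m,n$ with $m\perp\ell$ and $\langle\ell,n\rangle=1$. We may require that the image $\bar m\in W$ satisfies three open conditions: $\bar m\notin B$, $\bar m\notin B^\perp$, and $B\cap \bar m^\perp$ is not totally isotropic.

These conditions can be met. For the last two, take a nonisotropic $w_0\in B$. The isotropic vectors of $w_0^\perp$ span $w_0^\perp$ over $\mathbb C$, and $w_0^\perp\not\subseteq B^\perp$ since $\dim B\geq 2$. Moreover, the quadric of $W$ is irreducible.

Lift $B\cap\bar m^\perp$ to $\{\ell,n\}^\perp$. By Lemma 3.3, the space $B_m(\Lambda)$ contains the images of these lifts and of the hyperbolic pair $\ell,n$. Since $\bar m\notin B$, its dimension is at least $\dim B+1$. □

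**3.5 Corollary** *The group $\Gamma$ contains an arithmetic group. In particular, every rational nilpotent element of $\mathfrak g$ is realized in $\Gamma$.*

*Proof.* Let $t\in\Gamma$ be an elation. By density there is a mirror $s\in\Gamma$ such that $t$ and $sts$ have independent centers, or such that the reflection vector $v$ is not orthogonal to the plane of $t$, respectively. In the second case write the root element as $\ell\wedge m$ with $\ell\perp v$. Then $\langle m,sm\rangle\ne0$, so $B_\ell(\Gamma)$ contains a hyperbolic plane. Apply Proposition 3.4. □

## 4 The case when some elation has a fixed point

**4.1 Lemma** *If $H$ contains an elation, then $H$ contains an arithmetic group.*

*Proof.* The group $H$ is dense, so we only have to check the last hypothesis of Proposition 3.4.

*The symplectic case.* Let $\dim V=2n$. Choose elations $t_1,\dots,t_{2n-1}\in H$ whose centers $x_i$ are independent and pairwise nonorthogonal. Let $z\ne0$ be orthogonal to all $x_i$. It is proportional to none of them. Let $t\in\Gamma$ be an elation with center $z$. If $t\in H$, we are done.

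Otherwise let $s$ be a mirror interchanging $a$ and $ta$. Each $t_i$ fixes both points, so $st_is\in H$. If some $x_i$ is not an eigenvector of $s$, we use the centers $x_i$ and $sx_i$. If all $x_i$ are eigenvectors, then they lie in one eigenspace, because the two eigenspaces are orthogonal. This eigenspace has even dimension at least $2n-1$, so $s=\pm1$, which is absurd.

*The orthogonal case.* Let $t_1=\exp(\ell\wedge m)\in H$ be an elation. Choose an isotropic $m'\in\ell^\perp$ with $\langle m,m'\rangle\ne0$, scaled so that $t=\exp(\ell\wedge m')\in\Gamma$. If $t\in H$, then $B_\ell(H)$ contains a hyperbolic plane.

Otherwise let $s$ be a reflection, in a vector $v$, which interchanges $a$ and $ta$. Again $st_1s\in H$. If $v$ is not orthogonal to the plane of $t_1$, we conclude as in Corollary 3.5. If $v\perp\ell,m$, then $m'+sm'\in B_\ell(H)$ by Lemma 1.2. Since $\langle m,m'+sm'\rangle=2\langle m,m'\rangle\ne0$, the space $B_\ell(H)$ again contains a hyperbolic plane. □

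**4.2 Lemma** *Let $\Lambda$ be an arithmetic group. There is an integer $M\ge1$ with the following property. For every rational root element $e$ there are $h_i\in\Lambda$ and $n_i\in\mathbb Z$ such that the elements $h_i\cdot e$ commute,*
$$\sum n_i\,h_i\cdot e=0,\qquad\text{and}\qquad \sum n_i\ \text{ divides }M.$$

*Proof.* An arithmetic group has finitely many orbits on the rational points of a flag variety ([Bo] §15). So there are finitely many $\Lambda$-orbits of lines $\mathbb Qe$. It therefore suffices to find, for one given $e$, a relation with $\sum n_i\ne0$. We use that every rational unipotent element has a power in $\Lambda$.

Let $e=\lambda c^2$, and let $c,z$ span a totally isotropic plane. Every unipotent map of this plane extends to a unipotent element of $G(\mathbb Q)$. So for a suitable $N\ge1$, the orbit $\Lambda c$ contains $y_\pm=c\pm Nz$ and $y=c+N(c+z)$. These satisfy
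$$2N(N+2)\,c^2+(N+2)\,y_+^2-N\,y_-^2-2\,y^2=0,$$
and the coefficients add up to $2N(N+2)$.

Let $e=\ell\wedge m$, and let $\ell,m,z$ span a totally isotropic 3-space. In the same way, $\Lambda\cdot e$ contains $e_1=\ell\wedge(m+Nz)$ and $e_2=\ell\wedge(m+N(m+z))$. Here $Ne+e_1-e_2=0$. □

**4.3 Proposition** *No elation in $\Gamma$ has a fixed point.*

*Proof.* Otherwise $H$ contains an arithmetic group, by Lemma 4.1. Fix $b\ne a$. Rational conjugates of $G(\mathbb Z)$ are commensurable with it, so $\Gamma_{a,b}$ contains an arithmetic group $\Lambda_1$.

Let $s$ be a mirror interchanging $a$ and $b$. For $h\in\Lambda_1\cap s\Lambda_1s$, the commutator $shsh^{-1}$ lies in $S_{a,b}\cap\Lambda_1$, and these commutators are not all central. By Margulis' normal subgroup theorem ([Ma] Ch. IV), a noncentral normal subgroup of $\Lambda_1$ has finite index. So $\Lambda=S_{a,b}\cap\Lambda_1$ is an arithmetic group. Choose $M$ for it as in Lemma 4.2.

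Let $t=\exp e\in\Gamma$ be any elation with $ta=b$. By Lemma 1.2, the group $\Lambda$ fixes $\langle t\rangle a$ pointwise. So each $h_ith_i^{-1}$ acts on this orbit as $t$. From $\prod(h_ith_i^{-1})^{n_i}=1$ we obtain $t^Ma=a$.

By 2-transitivity, $t^Mx=x$ for every elation $t\in\Gamma$ and every $x\in\Omega$. So $t^M$ lies in the kernel of the action, a contradiction. □

## 5 The case when no elation has a fixed point

By Proposition 4.3, no root element is realized in $H$. By Lemma 1.2, no root element is realized in any group $[\Delta(t),\Delta(t)]$. We show that this is also impossible.

Some care is needed, since stabilizers of two points can be very small in a 2-transitive linear group; they are trivial in the examples of [AA]. In two of the three cases below we approach a degenerate configuration $p$-adically.

Call an odd prime $p$ *good* if the form is unimodular on $V_p=V_{\mathbb Z}\otimes\mathbb Z_p$ and $\Gamma$ preserves $V_p$. If $\Gamma$ is finitely generated, almost all primes are good.

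**5.1 Proposition** *The orthogonal case does not occur for finitely generated $\Gamma$.*

*Proof.* Lemma 1.2, applied to any elation, gives a nonzero element $\ell\wedge(m+sm)$ which is realized in $H$. Fix this vector $\ell$, and put $W=\ell^\perp/\mathbb Q\ell$ and $B=B_\ell(H)$. Then $B$ is nonzero and anisotropic. Since $W$ has Witt index at least 2, we have $W=B\oplus B^\perp$ with $\dim B^\perp\ge2$. Fix $0\ne w\in B$.

Let $m\in W$ be any nonzero isotropic vector orthogonal to $w$. Let $t\in\Gamma$ be an elation whose root element is a multiple of $\ell\wedge m$. Let $s\in\Gamma$ be a reflection, in a vector $v$, which interchanges $a$ and $ta$.

(1) *We have $v\perp\ell$.*

Assume otherwise. Then we can lift $m$ and $w$ to $\{\ell,v\}^\perp$. The vector $n=s\ell$ is isotropic and orthogonal to $m$ and $w$, and $\langle\ell,n\rangle\ne0$. By Lemma 1.2, both $n\wedge m=s\cdot(\ell\wedge m)$ and $\ell\wedge w$ are realized in $\Delta(t)$. By Lemma 3.3, the root element $m\wedge\ell$ is realized in the commutator group of $\Delta(t)$, a contradiction.

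(2) *The component of $m$ in $B^\perp$ is a nonzero multiple of the image $\bar v\in W$ of $v$.*

The group $H\cap\exp\mathfrak n_\ell$ commutes with $t$, so it fixes $a$ and $ta$. Hence it is normalized by $s$, and $sB=B$. It follows that $\bar v\in B$ or $\bar v\in B^\perp$. Now $m+sm\in B$ by Lemma 1.2, and $m-sm\in\mathbb Q\bar v$. Since $m\notin B$, we must have $\bar v\in B^\perp$ and $m\ne sm$. This proves (2).

(3) *Passing to a limit.*

A nondegenerate form of dimension at least 2 is isotropic over $\mathbb Q_p$ for infinitely many $p$. So there are a good prime $p$ and a nonzero isotropic vector $m_\infty\in B^\perp\otimes\mathbb Q_p$.

Scale $v$ so that it is primitive in $V_p$, and choose $x\in V_p$ with $\langle x,v\rangle=1$. Then $x-sx=2v/\langle v,v\rangle$ lies in $V_p$, so $\langle v,v\rangle$ is a unit. The vectors of unit norm in $V_p\cap\ell^\perp$ form a compact set. Hence the lines which they span in $W\otimes\mathbb Q_p$ form a closed set $\Sigma$, and $\Sigma$ contains no isotropic line.

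By (2), the $B^\perp$-component of every admissible $m$ spans a line in $\Sigma$. But the smooth quadric of $w^\perp\subseteq W$ has a rational point, so its rational points are dense among its $p$-adic points. We can therefore let $m$ tend to $m_\infty$. This is a contradiction. □

In the rest of this section the form is alternating and $\dim V=2n$. Applying Lemma 1.2 to any elation, we find that
$$u=c^2+c'^2,\qquad c'=sc,$$
is realized in $H$. The vectors $c,c'$ are independent, since $u$ is not a root element. They span a totally isotropic plane $L$. As an endomorphism, $u$ has image $L$, kernel $L^\perp$ and square zero.

For an elation $t\in\Gamma$, let $\mathcal C(t)$ be the set of nonzero vectors $x$ such that $x^2$ is realized in $\Delta(t)$. This set is invariant under $\Delta(t)$, and under every mirror in $\Gamma$ which interchanges $a$ and $ta$. Lemma 3.2 gives the following rule.

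(∗) *If $x,x'\in\mathcal C(t)$ are independent and orthogonal, then every $y\in\mathcal C(t)$ is orthogonal to $x$ or to $x'$.*

**5.2 Lemma** *Let $n\ge3$. There is a subgroup $R\le H$, generated by unipotent elements, which acts irreducibly over $\mathbb Q$ on a nondegenerate subspace $U$ of codimension $2$ and trivially on $U^\perp$.*

*Proof.* For $g\in G$, let $D(g)$ be the discriminant of the characteristic polynomial of $u\circ(g\cdot u)$ on $L$. This is a polynomial function of $g$ with rational coefficients.

Choose $f,f'$ such that $(c,f)$ and $(c',f')$ are mutually orthogonal hyperbolic pairs. By Witt's theorem there is $g\in G(\mathbb Q)$ with $gc=f$ and $gc'=f+f'$. For this $g$, the endomorphism has matrix $-4\begin{pmatrix}2&1\\1&1\end{pmatrix}$, so $D(g)=80$.

The group $H$ has a finitely generated dense subgroup. By strong approximation [MVW], such a subgroup maps onto $\mathrm{Sp}_{2n}\mathbb F_p$ for almost all $p$. Take a large $p$ for which 5 is not a square, and take $g_2\in H$ congruent to $g$ modulo $p$. Then $D(g_2)$ is not a rational square. In particular $L_1=L$ and $L_2=g_2L$ are perfectly paired, and $L_1\oplus L_2$ is nondegenerate.

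By density, choose $g_3,\dots,g_{n-1}\in H$ such that each $L_i=g_iL$ is perfectly paired with $L_1$, and $U=L_1\oplus\dots\oplus L_{n-1}$ is nondegenerate. These are open conditions, and they are nonempty. Indeed, let $U'\neq 0$ be a proper nondegenerate subspace, and take $x,x'\in U'$ and $y,y'\in U'^\perp$ with $\langle x,x'\rangle=-\langle y,y'\rangle=1$. Then $x+y$ and $x'+y'$ span a totally isotropic plane whose direct sum with $U'$ is nondegenerate.

Put $u_1=u$ and $u_i=g_i\cdot u$. Let $R$ be generated by elements $\exp(ku_i)\in H$, with $k\ge1$. It acts trivially on $U^\perp$.

Let $F\neq 0$ be a rational $R$-invariant subspace of $U$. Since $U$ is nondegenerate, some $u_iF$ is nonzero, so $F$ meets some $L_i$ nontrivially. Then $F\cap L_1\ne0$. This intersection is invariant under $u_1\circ u_2$, which has no rational eigenvalue on $L_1$. Hence $F$ contains $L_1$, and then also each $u_iL_1=L_i$. □

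**5.3 Proposition** *The symplectic case does not occur for $n\ge3$.*

*Proof.* Take $R$ and $U$ as in Lemma 5.2, and let $t\in\Gamma$ be an elation with center $z\in U^\perp$. Then $R\le\mathrm{Cen}_H(t)\le\Delta(t)$. Let $s$ be a mirror interchanging $a$ and $ta$, and put $z'=sz$.

The vector $z'$ lies in $z^\perp=\mathbb Qz\oplus U$. It is not proportional to $z$, since otherwise $t^2\in H$. So its component in $U$ is nonzero. By irreducibility, the span $E$ of $Rz'$ projects onto $U$. Thus $\dim E\ge2n-2$, and $E$ is not totally isotropic.

We claim that $E\perp sE$. Consider the following conditions on $(g,h)\in R\times R$:
$$\langle gz',hz'\rangle\ne0,\qquad hz'\text{ and }shz'\text{ are independent},\qquad \langle gz',shz'\rangle\ne0 .$$
Each is Zariski open, and the first two can be satisfied. All three vectors lie in $\mathcal C(t)$, and $hz'\perp shz'$. So by (∗) the three conditions cannot hold together. Since $R$ is generated by unipotent elements, $R\times R$ is irreducible. Hence the third condition never holds, which proves the claim.

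It follows that $2(2n-2)\le2n$, contrary to $n\ge3$. □

**5.4 Proposition** *The symplectic case does not occur for $n=2$ and finitely generated $\Gamma$.*

*Proof.* Fix $b_0\neq a$, and let $Y$ be the identity component of the Zariski closure of $\Gamma_{a,b_0}$. Choose a good prime $p\equiv1\pmod 4$ such that $c,c'\in V_p$ are independent modulo $p$. If $Y=\mathrm{Sp}(W_0)\times\mathrm{Sp}(W_0^\perp)$ for a rational plane $W_0$, we also require that $V_p$ is the direct sum of its intersections with the $p$-adic spans of $W_0$ and $W_0^\perp$. These requirements exclude only finitely many primes.

Write $p=\alpha^2+\beta^2$, and put
$$y=\alpha c+\beta c',\qquad y'=-\beta c+\alpha c' .$$
Then $y^2+y'^2=pu$. Modulo $p$ we have $y\not\equiv0$ and $y'\equiv\iota y$, where $\iota=\alpha/\beta$ satisfies $\iota^2\equiv-1$.

Let $t\in\Gamma$ be an elation with center $y$, put $b=ta$, and let $s$ be a mirror interchanging $a$ and $b$. The element $u$ is realized in $\mathrm{Cen}_H(t)$. Hence $y,y',sy,sy'$ all lie in $\mathcal C(t)$.

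(1) *Suppose that $sL=L$.*

Let $B$ be the space of elements of the abelian algebra $S^2L$ which are realized in $H$. It contains $u$ and $y^2+(sy)^2$, and it contains no root element. The group $H\cap\exp S^2L$ fixes $a$ and $b$, so $s\cdot B=B$.

Since $y^2\notin B$, the mirror $s$ is not scalar on $L$. Let $v_+,v_-\in L$ be its eigenvectors. The element $y^2-(sy)^2$ is a multiple of $v_+v_-$, so $v_+v_-\notin B$. Therefore $B$ lies in the fixed space $\mathbb Qv_+^2+\mathbb Qv_-^2$ of $s$. As $v_+^2\notin B$, we obtain $B=\mathbb Qu$.

Thus $y^2+(sy)^2$ is a multiple of $c^2+c'^2$. This means that the matrix with columns $y,sy$ in the basis $c,c'$ is a similarity, so $sy=\pm y'$. Since $s$ preserves $V_p$, we get $y=s^2y\equiv\iota^2y\equiv-y$ modulo $p$, a contradiction.

(2) *Suppose that $sL\ne L$.*

Since $L=L^\perp$, the alternating form $\langle x,sx'\rangle$ is nonzero on $L$. So $y$ and $sy'$ span a nondegenerate plane $W$, and $sy$ and $y'$ span $W^\perp$.

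Two elations with centers $y$ and $sy'$ generate a Zariski dense subgroup of $\mathrm{Sp}(W)$, and its commutator group is still Zariski dense. The same holds for $W^\perp$. By Lemma 1.2, the closure of $\Gamma_{a,b}$ contains $\mathrm{Sp}(W)\times\mathrm{Sp}(W^\perp)$. This is a maximal connected subgroup of $G$, so there are two possibilities.

If $\Gamma_{a,b}$ is dense, then so is its noncentral normal subgroup $S_{a,b}\le\Delta(t)$. Then some vector in $S_{a,b}\,y$ is orthogonal neither to $y$ nor to $y'$. This contradicts (∗).

Otherwise, an element of $\Gamma$ which maps $(a,b_0)$ to $(a,b)$ conjugates $Y$ onto $\mathrm{Sp}(W)\times\mathrm{Sp}(W^\perp)$. By the choice of $p$, the lattice $V_p$ then splits along $W\oplus W^\perp$. So $y\in W$ and $y'\in W^\perp$ are independent modulo $p$. This contradicts $y'\equiv\iota y$. □

## 6 Conclusion, and three-transitive actions

*Proof of Theorem B.* Assume that such an action exists. By Proposition 4.3 no elation has a fixed point, and Propositions 5.1, 5.3 and 5.4 exclude all cases. □

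*Proof of Theorem A.* The groups over $\mathbb Z[1/m]$ are finitely generated and dense, and they contain elations and mirrors. By Theorem B, the kernel of a 2-transitive action is not central. By the normal subgroup theorem it has finite index, so the set is finite. The quotient $\Gamma/\{\pm1\}$ is primitive by [GG]. The last assertion follows from Theorem B and the simplicity of $\mathrm{PSp}_{2n}\mathbb Q$. □

*Proof of Theorem C.* Lemmata 1.1 and 1.2 hold over $K$. Assume that $\Gamma$ is 3-transitive on $\Omega$. The square of an elation is not central, so an elation has an orbit with at least three points. Hence any three distinct points $x,y,z$ satisfy $tx=y$ and $ty=z$ for some elation $t\in\Gamma$.

By Lemma 1.2, every mirror which interchanges $x$ and $y$ maps $z$ to $t^{-1}x$. Since $z$ is arbitrary, this mirror is unique up to sign.

Let $s,s'\in\Gamma$ be mirrors. Suppose first that they agree at every point which both of them move. Then they commute as permutations, so $(ss')^4=1$. Otherwise there are distinct points $x,y,z$ with $sy=x$ and $s'y=z$. With $t$ as above, uniqueness gives $s'=\pm tst^{-1}$. Then $ss'=\pm(sts)t^{-1}$ is unipotent up to sign, by Lemma 1.1.

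By density, $(sgsg^{-1})^4$ is therefore unipotent for all $g\in G$. But over the algebraic closure, $s$ inverts a nontrivial torus of $G$. In the orthogonal case, $s$ interchanges the two isotropic lines of a hyperbolic plane, and we take the rotations of this plane. In the symplectic case, $s$ interchanges two orthogonal hyperbolic planes. We take the elements $h\,(shs)^{-1}$, where $h$ runs through a maximal torus of the symplectic group of the first plane. For $g$ in such a torus we have $(sgsg^{-1})^4=g^{-8}$, which in general is not unipotent. □

## References

[AA] M. Amelio, S. André, *Non-split sharply 2- and 3-transitive groups in $\mathrm{SL}_n(\mathbb Z)$*, arXiv:2604.07001.

[BDN] J. Bajpai, D. Dona, M. Nitsche, *Arithmetic monodromy in $\mathrm{Sp}(2n)$*, preprint (2022).

[BM] Y. Benoist, S. Miquel, *Arithmeticity of discrete subgroups containing horospherical lattices*, Duke Math. J. 169 (2020).

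[Bo] A. Borel, *Introduction aux groupes arithmétiques*, Hermann, 1969.

[GG] T. Gelander, Y. Glasner, *Countable primitive groups*, Geom. Funct. Anal. 17 (2008).

[GGS] T. Gelander, Y. Glasner, G. Soifer, *Maximal subgroups of countable groups, a survey*, arXiv:1909.09361.

[GM] T. Gelander, C. Meiri, *Maximal subgroups of $\mathrm{SL}(n,\mathbb Z)$*, Transform. Groups 21 (2016).

[HO] M. Hull, D. Osin, *Transitivity degrees of countable groups and acylindrical hyperbolicity*, Israel J. Math. 216 (2016).

[Kr] L. Kramer, *Two-transitive Lie groups*, J. reine angew. Math. 563 (2003).

[LM] A. Le Boudec, N. Matte Bon, *Triple transitivity and non-free actions in dimension one*, J. London Math. Soc. 105 (2022).

[Ma] G. A. Margulis, *Discrete subgroups of semisimple Lie groups*, Springer, 1991.

[MS] G. A. Margulis, G. A. Soifer, *Maximal subgroups of infinite index in finitely generated linear groups*, J. Algebra 69 (1981).

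[MVW] C. R. Matthews, L. N. Vaserstein, B. Weisfeiler, *Congruence properties of Zariski-dense subgroups I*, Proc. London Math. Soc. 48 (1984).

[Oh] H. Oh, *Discrete subgroups generated by lattices in opposite horospherical subgroups*, J. Algebra 203 (1998).

[PV] J. Parkinson, H. Van Maldeghem, *Automorphisms and opposition in spherical buildings of classical type*, arXiv:2303.07707.

[Ra] M. S. Raghunathan, *Discrete subgroups of Lie groups*, Springer, 1972.

[Ry] E. Rybak, *Boundary dynamics, triple transitivity, and mixed identities in weakly hyperbolic groups*, arXiv:2605.14159.

[SV] S. Singh, T. N. Venkataramana, *Arithmeticity of certain symplectic hypergeometric groups*, Duke Math. J. 163 (2014).

[Ti] J. Tits, *Sur certaines classes d'espaces homogènes de groupes de Lie*, Acad. Roy. Belg. Cl. Sci. Mém. 29 (1955).

[To] G. M. Tomanov, *Generalized group identities in linear groups*, Math. USSR-Sb. 51 (1985).

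[Ve] T. N. Venkataramana, *On Zariski dense subgroups of arithmetic groups*, J. Algebra 108 (1987).
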